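# Ill-typed normal forms are unsafe: completeness of non-degenerate realizability semantics of System F

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Böhm-style theorem for type assignment. If a closed βη-normal term does not have a given positive type, then some well-typed System F context turns it into a coercion between arbitrary inhabited types. Consequently, realizability, typability and parametricity coincide at positive types in every sound semantics satisfying one non-degeneracy condition. For reduction-closed semantics this condition is also necessary. This removes the stability and convertibility hypotheses of Pistone's theorem and settles his open problem on Girard's reducibility candidates. We also show that every type which is complete for all these semantics is equivalent to a positive type.

## 1. Introduction

### Setting

We work in Curry-style System F. *Positive* types $\pi$ and *negative* types $\nu$ are given by
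$$\pi::=X\mid\nu\to\pi\mid\forall X\pi,\qquad \nu::=X\mid\pi\to\nu .$$
Erasing vacuous quantifiers changes neither the realizers of a type nor its closed inhabitants up to βη. We therefore assume that the types under study are *proper*, meaning that they have no vacuous quantifiers.

We write $\twoheadrightarrow$ for β-reduction and $\twoheadrightarrow_w$ for weak head reduction. Put $\mathsf I=\lambda x.x$, $\mathsf{tt}=\lambda ab.a$, $\mathsf{ff}=\lambda ab.b$, $\delta=\lambda x.xx$ and $\Omega=\delta\delta$. The type $A^n\to B$ has $n$ premises $A$, and $\lambda^n.P$ has $n$ vacuous abstractions. We use subject reduction, strong normalization, Church–Rosser and standardization freely.

A *semantics* is a family $\mathcal S$ of subsets of a set $L\subseteq\Lambda$ that contains $L$ and is closed under nonempty intersections and under
$$s\to t=\{P\in L: PQ\in t\text{ for all }Q\in s\}.$$
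These are the families of closed sets of the F-closure operators of [P2]. Types are interpreted as usual, with $\forall$ as intersection over $\mathcal S$. A term *realizes* $\sigma$ if it lies in $|\sigma|_\rho$ for every valuation $\rho$. We call $\mathcal S$:

- *sound* if $\vec x:\vec\tau\vdash M:\sigma$ and $P_i\in|\tau_i|_\rho$ for all $i$ imply $M[\vec P/\vec x]\in|\sigma|_\rho$;
- *separating* if there are a nonempty $s\in\mathcal S$ and a term $a\in L$ such that no term of $s$ weak-head reduces to $a$.

### Previous results

Completeness says that realizers are typable up to conversion. It was proved for simple types by Hindley [H], and for positive types and βη-stable sets by Labib-Sami (see [FN1]). Farkh and Nour [FN1] proved it for positive types and subsets of $\Lambda$ closed under weak head expansion. Pistone [P1] characterized simple typability by a dinaturality equation.

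The most general result is Pistone's [P2, Theorem 7.1]. It states that realizability, invariance, dinaturality and typability agree for closed normal terms at positive types. Besides an adequacy condition, which serves to give soundness, it assumes that the closure operator $\mathfrak C$:

1. is stable under union, application and substitution;
2. satisfies $\mathfrak C(s)\subseteq s^{\beta\eta}$, where $s^{\beta\eta}$ is the closure under βη-conversion.

Hypothesis 2 is also needed in [P2] for completeness alone. It excludes every semantics whose sets all contain the variables. In particular, completeness for Girard's reducibility candidates is left open in [P2, §7.2], having already been raised in [P1].

Barenbaum [Ba] recently proved completeness for an interpretation by verifiers in an extended calculus. There a function is tested on one generic argument, so that interpretation is not a semantics in the above sense.

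### New results

Let $\bar\sigma$ denote the universal closure of $\sigma$.

**Theorem A (separation).** Let $\sigma$ be positive, and let $M$ be closed and β-normalizing. Exactly one of the following holds:

1. The βη-normal form of $M$ has type $\sigma$.
2. There is a closed term $C$ with $\vdash C:\bar\sigma\to\forall A\forall B.\,A\to B\to B$ and $CM=_\beta\lambda ab.a$.

**Theorem B (main theorem).** Let $\mathcal S$ be a sound semantics.

1. Suppose $\mathcal S$ is separating. If a closed β-normalizing term realizes a positive type $\sigma$, its βη-normal form has type $\sigma$.
2. Suppose $\mathcal S$ is separating. For $\sigma$ positive and $M$ closed and βη-normal, the following are equivalent: $\vdash M:\sigma$; $M$ realizes $\sigma$; $M$ is invariant at $\sigma$; $M$ is βη-dinatural at $\sigma$.
3. If the members of $\mathcal S$ are closed under weak head reduction, the conclusion of (1) holds **if and only if** $\mathcal S\not\subseteq\{\emptyset,L\}$.

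Invariance and dinaturality are defined in §4. The dinaturality clause of [P2] needs a correction at quantifiers, which we give there.

Pistone's hypothesis 1 is gone. His hypothesis 2 is a special case of separation, with $s=\mathfrak C(\{\mathsf I\})$ and $a=\mathsf{tt}$. Newly covered semantics include Girard's candidates, Tait's saturated sets of strongly normalizing terms, and candidates defined by orthogonality to stacks. For the last, take $s=\{P:P\delta\in SN\}$ and $a=\delta$.

One cannot omit η in general, since $\lambda xy.xy$ realizes $X\to X$ in the βη-stable semantics. For Girard's candidates one can.

**Theorem C (completeness without η).** Let $\mathcal S$ be sound, and assume one of the following:

- (i) $L=SN$ and $\mathcal S$ contains all of Girard's candidates.
- (ii) $x\vec P\in L$ for all variables $x$ and all $\vec P$ in $L$, and $t\cap L\in\mathcal S$ for every β-stable set $t$.

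If a closed β-normalizing term realizes a positive type $\sigma$, then its β-normal form has type $\sigma$. Moreover, the equivalences of B(2) hold for β-normal terms, with β-dinaturality.

Case (i) includes Girard's and Tait's semantics, where every realizer normalizes. Case (ii) includes the sound adequate operators with $\mathfrak C(s)\subseteq s^\beta$ considered in [P2].

Call a type $\sigma$ *complete for* $\mathcal S$ if every closed βη-normal realizer of $\sigma$ is βη-equal to a term of type $\sigma$. Pistone [P2, §7.1] expected that completeness does not extend beyond positive types. Some non-positive types are complete [FN2], but the expectation holds in the following sense.

**Theorem D (optimality of the class of types).** From any type $\sigma$ one can compute a positive type $\sigma^\circ$ with the following property. The type $\sigma$ is complete for all sound separating semantics if and only if, in each of them, $\sigma$ and $\sigma^\circ$ have the same closed βη-normal realizers. In that case they also have the same closed inhabitants up to βη.

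Theorem A uses the idea of Böhm's permutators [B, §10.3]. Known typed Böhm theorems, such as Statman's (see [DP]), separate two well-typed terms. Here the term is ill-typed, and the context must nevertheless be well-typed.

## 2. The checking tree

A *problem* is a triple $(\Gamma,N,\pi)$, where $\Gamma$ declares negative types, $N$ is β-normal with free variables in $\Gamma$, and the *goal* $\pi$ is positive. Write
$$\pi=\forall\vec V_0.\,\nu_1\to\forall\vec V_1.\,\nu_2\to\cdots\to\nu_p\to\forall\vec V_p.\,X$$
with the $\vec V_i$ fresh. We call $X$ the *target* and $p$ the *arity*, and use the same words for negative types.

Choose fresh $x_1,\dots,x_p$ and put $\Delta=\Gamma,\vec x:\vec\nu$. The *body* of the problem is the β-normal form
$$W=\lambda z_1\dots z_k.\,y\,N_1\cdots N_m$$
of $N\vec x$, and $y$ is its *head*. Up to renaming, $W$ is a subterm of $N$, possibly applied to some of the $x_i$. So $W$ and the $N_i$ are βη-normal if $N$ is.

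The problem is *balanced* if $y$ is not one of the $z_i$ and
$$\Delta(y)=\pi_1\to\cdots\to\pi_r\to X,\qquad m=r+k.$$
It is *strict* if in addition $k=0$. For a balanced problem, choose fresh type variables $Z_1,\dots,Z_k$ and put $\pi_{r+i}=Z_i$. Its *children* are the problems
$$\big((\Delta,\vec z:\vec Z),\,N_i,\,\pi_i\big),\qquad 1\le i\le m.$$
An unbalanced problem has no children.

The resulting tree is finite. If $N$ is not a variable, each $N_i$ is smaller than $N$. If $N$ is a variable, so is each $N_i$, and the combined size of the variable's declared type and the goal decreases.

**Lemma 1.**

- (a) $\Gamma\vdash N:\pi$ if and only if every node of the tree is strict.
- (b) If every node is balanced, then $\Gamma\vdash N^\eta:\pi$, where $N^\eta$ is the βη-normal form of $N$.

*Proof.* Two facts follow by induction on derivations.

- (F1) An abstraction never has a type variable as its type.
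- (F2) Suppose $\Delta(y)=\pi_1\to\cdots\to\pi_r\to Y$ and $\Delta\vdash yN_1\cdots N_m:\tau$. Then $m\le r$, each $N_i$ has type $\pi_i$, and $\tau$ is $\pi_{m+1}\to\cdots\to\pi_r\to Y$ preceded by vacuous quantifiers.

(a) If $\Gamma\vdash N:\pi$, subject reduction gives $\Delta\vdash W:X$. By (F1) and (F2), the root is strict and its children are derivable. Induction gives one direction.

For the other, it suffices to show that a strict problem with derivable children is derivable. We have
$$N=\lambda x_1\dots x_l.\,yN_1\cdots N_{r-(p-l)}$$
for some $l\le p$, and the remaining $N_i$ are $x_{l+1},\dots,x_p$. By (F2) and properness, the goals of these variables are $\nu_{l+1},\dots,\nu_p$. Hence $yN_1\cdots N_{r-(p-l)}$ has type $\nu_{l+1}\to\cdots\to\nu_p\to X$, which is a final segment of $\Delta(y)$.

The variable $y$ is declared in $\Gamma$ or is among $x_1,\dots,x_l$. So no variable of $\vec V_l,\dots,\vec V_p$ occurs in that segment, and by properness these blocks are empty. Introduction rules now give $\Gamma\vdash N:\pi$.

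(b) We first show, by induction on the tree, that $W$ η-reduces to $yN_1\cdots N_r$.

Fix $j\le k$. In a child $i\ne r+j$, the variable $Z_j$ occurs only in the declaration $z_j:Z_j$. This property passes to descendants, so $z_j$ is the head of no node of that subtree. In a balanced tree, every free variable of the term is the head of some node. Thus $z_j$ is not free in $N_i$.

Child $r+j$ has goal $Z_j$, so its head must be $z_j$, of arity $0$. By induction, $N_{r+j}$ η-reduces to $z_j$. The claim follows.

The problem $(\Gamma,N^\eta,\pi)$ therefore has body $yN_1^\eta\cdots N_r^\eta$ and is strict. Its children are derivable by induction, so it is derivable by (a). ∎

## 3. Proof of Theorem A

The alternatives exclude each other. If both held, some term βη-equal to $\mathsf{tt}$ would have type $\forall A\forall B.\,A\to B\to B$. By normalization and Lemma 1, so would $\mathsf{tt}$. But that problem is unbalanced.

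For the rest we may assume that $M$ is β-normal. By Lemma 1(b), it suffices to prove the following.

**Proposition 2.** If the tree of $(\emptyset,M,\sigma)$ has an unbalanced node, then a term $C$ as in A(2) exists.

We instantiate type variables by polymorphic types. To see why, consider $\lambda fxz.f(\lambda z'.xz)z$. It has type $(T\to T)\to T\to T$ for every arrow type $T$, but not for a variable $T$.

*Proof.* Take a path of nodes $0,\dots,\ell$ from the root to an unbalanced node, with all fresh names distinct. Node $j$ has term $N^j$, goal $\pi^j$ with target $X^j$, new variables $\vec x^{\,j}$, and body
$$\lambda z^j_1\dots z^j_{k_j}.\,y^jN^j_1\cdots N^j_{m_j}.$$
For $j<\ell$, let $r_j$ be the arity of $y^j$, and let node $j+1$ be child number $i_j$. Let $\Delta$ be the extended context at node $\ell$. It declares the $\vec x^{\,j}$ for $j\le\ell$ and the $\vec z^{\,j}$ for $j<\ell$.

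**Step 1: types.** Fix $n_0$ larger than all $k_j$ and $m_j$. Put $n(V)=n_0$ for every type variable $V$, with one exception. If $y^\ell$ is declared in $\Delta$ with arity $m_\ell-k_\ell$, put $n(X^\ell)=n_0+1$. In that case the target of $y^\ell$ differs from $X^\ell$, because node $\ell$ is unbalanced.

Thus, whenever $y^\ell$ is declared in $\Delta$, with arity $r$ and target $Y$, we have
$$r+n(Y)\ne m_\ell-k_\ell+n(X^\ell).\tag{1}$$

Take new type variables $R,D$ and term variables $e:R$ and $h:D$. Define
$$T_n=\forall Z_1\dots Z_n.\ Z_1\to\cdots\to Z_n\to(Z_1\to\cdots\to Z_n\to R^\ell\to R)\to R.$$
Let $\theta$ substitute $T_{n(V)}$ for each free type variable $V$ other than $R$ and $D$.

**Step 2: terms.** We define a *probe* $P_v$ for each variable $v$ of $\Delta$, and an argument list $S_j$ for each node. If $v$ has arity $r$ and target $Y$, put
$$P_v=\lambda u_1\dots u_r\,w_1\dots w_{n(Y)}\,c.\ c\,w_1\cdots w_{n(Y)}\,E_{v,0}\cdots E_{v,\ell-1},$$
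where
$$E_{v,j}=\begin{cases}u_{i_j}S_{j+1}&\text{if }v=y^j\text{ and }i_j\le r,\\ e&\text{otherwise.}\end{cases}\tag{2}$$

For $j<\ell$, the list $S_j$ consists, in order, of the probes of $\vec x^{\,j}$, the probes of $\vec z^{\,j}$, then $n(X^j)-k_j$ copies of $e$, and finally
$$F_j=\lambda w_1\dots w_{n(X^j)}\,d_0\dots d_{\ell-1}.\begin{cases}d_j&\text{if }i_j\le r_j,\\ w_{i_j-r_j}S_{j+1}&\text{if }i_j>r_j.\end{cases}$$
The list $S_\ell$ consists of the probes of $\vec x^{\,\ell}$, then $n(X^\ell)$ copies of $h$, and finally $F_\ell=\lambda^{n(X^\ell)+\ell}.e$.

A variable introduced at node $j$ can be a head only at nodes $\ge j$. Its probe therefore mentions only lists $S_{j'}$ with $j'>j$. So the definition is a downward recursion on $j$, and all these terms have free variables among $e,h$.

**Step 3: typing.** In the context $e:R,\ h:D$, we claim that
$$P_v:\Delta(v)\theta\qquad\text{and}\qquad u:\pi^j\theta\vdash uS_j:R .$$
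Use the same downward induction. In the first case of (2), $u_{i_j}$ has type $\pi^{j+1}\theta$. So every $E_{v,j}$ has type $R$, and $P_v$ has the claimed type.

For $uS_j$, instantiate each quantified variable $V$ in the displayed form of $\pi^j$ by $V\theta$. After applying $u$ to the probes of $\vec x^{\,j}$, we reach the type $T_{n(X^j)}$.

- If $j<\ell$, instantiate its quantifiers by $\Delta(z^j_1)\theta,\dots,\Delta(z^j_{k_j})\theta,R,\dots,R$. The next $n(X^j)$ arguments have these types. When $i_j>r_j$, the variable $w_{i_j-r_j}$ receives type $\pi^{j+1}\theta$. So $F_j$ has the required type in both cases.
- If $j=\ell$, instantiate all its quantifiers by $D$.

This proves the claim.

**Step 4: following the path.** Let $^*$ substitute the probes for the variables of $\Delta$. For $j<\ell$,
$$(N^j)^*S_j\twoheadrightarrow P_{y^j}\,(N^j_1)^*\cdots(N^j_{m_j})^*\,e\cdots e\,F_j.$$
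Since node $j$ is balanced, $y^j$ has target $X^j$, and exactly $r_j+n(X^j)$ arguments precede $F_j$. Hence $F_j$ is substituted for $c$.

If $i_j\le r_j$, then $F_j$ selects $E_{y^j,j}$, with $(N^j_{i_j})^*$ substituted for $u_{i_j}$. If $i_j>r_j$, then $F_j$ receives $(N^j_{i_j})^*$ as its argument $w_{i_j-r_j}$. Either way,
$$(N^j)^*S_j\twoheadrightarrow(N^{j+1})^*S_{j+1}.$$
It follows that $MS_0\twoheadrightarrow(N^\ell)^*S_\ell$.

**Step 5: the error.** If $y^\ell$ is one of the $z^\ell_i$, then $(N^\ell)^*S_\ell$ reduces to a term $h\vec Q$. Otherwise it reduces to
$$P_{y^\ell}\,Q_1\cdots Q_{m_\ell}\,\underbrace{h\cdots h}_{n(X^\ell)-k_\ell}\,F_\ell$$
for some terms $Q_i$. The probe moves its argument number $q=r+n(Y)+1$ to head position. We have $q>m_\ell$, and by (1), $q$ is not the position of $F_\ell$. After appending further copies of $h$ if necessary, argument number $q$ is therefore $h$.

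In both cases there are $n_1,n_2\ge0$ with
$$M\,S_0\,\underbrace{h\cdots h}_{n_1}\twoheadrightarrow h\,Q'_1\cdots Q'_{n_2}.\tag{3}$$
Take $a:A$ and $b:B$, and make the well-typed substitution
$$D:=B^{n_2}\to A,\qquad R:=(B^{n_2}\to A)^{n_1}\to B,\qquad h:=\lambda^{n_2}.a,\qquad e:=\lambda^{n_1}.b .$$
Let $C$ be $\lambda u\,a\,b.\ uS_0h\cdots h$, with $n_1$ copies of $h$ and this substitution made in its body. Step 3 gives $C$ the required type, and (3) gives $CM=_\beta\lambda ab.a$. ∎

## 4. Invariance and dinaturality

### Invariance

A *relation* of $\mathcal S$ consists of carriers $s,t\in\mathcal S$ and a set $\mathcal R\subseteq s\times t$ that is closed, inside $s\times t$, under componentwise weak head expansion.

The relation $\mathcal R\to\mathcal R'$ has carriers $s\to s'$ and $t\to t'$. It relates $P$ and $Q$ in these carriers when $(PU,QV)\in\mathcal R'$ for all $(U,V)\in\mathcal R$. A quantifier is interpreted by intersecting carriers and relations over all relations. Both operations preserve the closure condition.

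A term is *invariant* at $\sigma$ if it is related to itself under every assignment of relations. In particular, an invariant term is a realizer.

**Lemma 3.** If $\mathcal S$ is sound and $\vdash M:\sigma$, then $M$ is invariant at $\sigma$.

*Proof.* This is Reynolds' abstraction argument: by induction on derivations, related substitutions give related instances. Soundness supplies membership in the carriers. For abstraction, use $(\lambda x.P)U\twoheadrightarrow_w P[U/x]$ and the closure condition. For $\forall$-elimination, use that interpretation commutes with type substitution. The other rules follow from the definitions. ∎

Only Lemma 3 and the implication from invariance to realizability are used below. Any other notion of logical relation with these two properties would serve equally well.

### Dinaturality

Give each type variable $X$ a term variable $f_X$, and define
$$\begin{aligned}
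H_X&=f_X,&K_X&=\mathsf I,\\
H_{\tau\to\tau'}&=\lambda ux.\,H_{\tau'}(u(K_\tau x)),&K_{\tau\to\tau'}&=\lambda ux.\,K_{\tau'}(u(H_\tau x)),\\
H_{\forall X\tau}&=\lambda uf_X.\,H_\tau u,&K_{\forall X\tau}&=\lambda uf_X.\,K_\tau u.
\end{aligned}$$
For $\gamma\in\{\beta,\beta\eta\}$, call $M$ *$\gamma$-dinatural at* $\sigma$ if $H_\sigma M=_\gamma K_\sigma M$.

For simple types this is Pistone's definition. At a quantifier, [P2] substitutes $\mathsf I$ for $f_X$ instead of binding it. That makes every term dinatural at every closed type.

Erasing the quantifiers does not work either. The term
$$\lambda k.\,k(\lambda xg.\,k(\lambda x'g'.\,g'x))$$
does not have the positive type $((\forall X.\,X\to(X\to Y)\to Y)\to Y)\to Y$, by Lemma 1. It does have the type obtained by erasing $\forall X$. Thus the reduction to simple types in [P2, §2.2] fails. The underlying issue with eigenvariables is known from [DJ].

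With $f_X$ bound, the method of [P1] extends to all positive types.

**Lemma 4.** Let $\sigma$ be positive, and let $M$ be closed and $\gamma$-normal. Then $M$ is $\gamma$-dinatural at $\sigma$ if and only if $\vdash M:\sigma$.

*Proof.* Let $Q^H$ be obtained from $Q$ by replacing each declared variable $v:\nu$ by $H_\nu v$, and define $Q^K$ likewise. Call a problem with $\gamma$-normal term *dinatural* if $H_\pi N^K=_\gamma K_\pi N^H$. Unfolding and removing the common abstractions, this says
$$f_X\,W^K=_\gamma W^H.\tag{4}$$
For a strict problem, (4) reads
$$f_X\big(y(H_{\pi_1}N_1^K)\cdots(H_{\pi_r}N_r^K)\big)=_\gamma f_X\big(y(K_{\pi_1}N_1^H)\cdots(K_{\pi_r}N_r^H)\big).$$
By Church–Rosser, this holds exactly when all children are dinatural. By Lemma 1(a), it remains to show that (4) implies strictness.

Convertible head normal forms have the same head variable, and the same difference between their numbers of arguments and initial abstractions. On the left of (4) these are $f_X$ and $1$. So $y$ is not one of the $z_i$. If $y$ has arity $r$ and target $Y$, then on the right they are $f_Y$ and $1+m-r-k$. Hence the problem is balanced. For $\gamma=\beta$, the number of initial abstractions is itself invariant, so $k=0$.

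For $\gamma=\beta\eta$, apply both sides of (4) to $\vec z$ and compare the first arguments of $f_X$. This gives
$$W^K=_{\beta\eta}y(K_{\pi_1}N_1^H)\cdots(K_{\pi_r}N_r^H).\tag{5}$$
Define closed terms
$$G_X=\mathsf I,\qquad G_{\tau\to\tau'}=\lambda ux.\,G_{\tau'}(u(G_\tau x)),\qquad G_{\forall X\tau}=\lambda u.\,G_\tau(u\mathsf I).$$
Let $J_\tau$ be either $H_\tau$ or $K_\tau$, with $\mathsf I$ substituted for all free $f$'s. Simultaneous induction on positive and negative types gives
$$G_\pi(J_\pi u)=_{\beta\eta}u,\qquad J_\nu(G_\nu u)=_{\beta\eta}u.$$
In (5), substitute $\mathsf I$ for all free $f$'s and $G_\nu v$ for each $v:\nu$ in $\Delta$. We obtain $W=_{\beta\eta}yN_1\cdots N_r$. Both sides are βη-normal, so $k=0$. ∎

## 5. Completeness

### Proof of Theorem B

(1) Let $s$ and $a$ witness separation, and pick $b\in s$. Suppose that $M$ realizes $\sigma$ but its βη-normal form does not have type $\sigma$. Take $C$ from Theorem A.

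Since $M\in|\bar\sigma|$, soundness with $A:=L$ and $B:=s$ gives $CMab\in s$. For variables $x,y$ we have $CMxy=_\beta x$, so $CMxy\twoheadrightarrow_w x$ by standardization. Substitution gives $CMab\twoheadrightarrow_w a$, a contradiction.

(2) Combine (1) with Lemmas 3 and 4.

(3) Suppose $\mathcal S$ has a member $s\ne\emptyset,L$. Then any $a\in L\setminus s$ witnesses separation. Otherwise, $A\to B\to A$ and $A\to B\to B$ have the same interpretation under every valuation. So $\mathsf{tt}$ realizes $A\to B\to B$ without having that type. ∎

Theorem A applies in the same way to models that identify β-equal terms, such as PER models over a λ-model. Such a model is complete for closed βη-normal terms at positive types exactly when $\mathsf{tt}$ does not inhabit $\forall A\forall B.\,A\to B\to B$ in it.

### Proof of Theorem C

A Girard candidate is a subset of $SN$ that is closed under reduction and contains each non-abstraction all of whose one-step reducts it contains. Candidates are closed under weak head expansions whose argument is strongly normalizing [Ga]. For any set $\mathcal V$ of abstractions, the set
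$$[\mathcal V]=\{P\in SN:\text{every abstraction to which }P\text{ reduces lies in }\mathcal V\}$$
is a candidate, directly from the definition.

Both cases are separating. In (i), take $s=[\emptyset]$ and $a=\mathsf I$. In (ii), let $s$ be the set of terms of $L$ that are β-equal to $\mathsf I$, and take $a=\mathsf{tt}$.

Let $M$ be a closed realizer of $\sigma$ with β-normal form $N^0$. By Proposition 2 and the proof of B(1), every node of the tree of $(\emptyset,N^0,\sigma)$ is balanced. Suppose some node is not strict. Choose a path $0,\dots,\ell$ on which only the last node is not strict, and keep the notation of §3.

Take fresh variables $g,e$. We construct a term $c$ and a reduction-closed set $t$ containing $e$ such that
$$cQ_0\cdots Q_{\ell-1}\in t\iff Q_0,\dots,Q_{\ell-1}\in t.\tag{6}$$

- In case (i), let $c=\lambda d_0\dots d_{\ell-1}w.\,gd_0\cdots d_{\ell-1}$. Let $t$ be a fixed point of the monotone map on subsets of $SN$
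$$t'\mapsto\big[\{\lambda w.\,gQ_0\cdots Q_{\ell-1}:\ Q_i\in t',\ w\text{ not free in any }Q_i\}\big].$$
Then $t$ is a candidate. The term $\lambda w.g\vec Q$, with $w$ fresh, lies in $t$ exactly when all $Q_i$ do. Closure under reduction and weak head expansion gives (6).
- In case (ii), let $c=g$. Let $t$ be the β-closure of the set of first-order terms built from $e$ and the $\ell$-ary symbol $g$. Then (6) follows from Church–Rosser.

In both cases $t\cap L\in\mathcal S$. When $R$ is interpreted by $t\cap L$, we have $e\in|R|$ and $c\in|R^\ell\to R|$.

Now let $S_j$ consist only of the probes of $\vec x^{\,j}$, where
$$P_v=\lambda u_1\dots u_r.\ c\,E_{v,0}\cdots E_{v,\ell-1}$$
and $E_{v,j}$ is as in (2). Replace every type variable by $R$, and treat $e:R$ and $c:R^\ell\to R$ as assumptions. The induction of Step 3 gives $u:\bar\sigma\vdash uS_0:R$. By soundness $MS_0\in t$, and hence $N^0S_0\in t$.

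For $j<\ell$, the term $(N^j)^*S_j$ reduces to $c\vec Q$ with $Q_j=(N^{j+1})^*S_{j+1}$. By (6) and induction, $(N^\ell)^*S_\ell\in t$. So $t$ contains
$$\lambda z_1\dots z_{k_\ell}.\ P_{y^\ell}(N^\ell_1)^*\cdots(N^\ell_{m_\ell})^*,\qquad m_\ell\ge k_\ell\ge1 .$$
This is an abstraction with a head redex. In case (i), every abstraction in $t$ has the form $\lambda w.g\vec Q$. In case (ii), $t$ contains no abstraction. Either way we have a contradiction.

Thus all nodes are strict, and $\vdash N^0:\sigma$ by Lemma 1(a). Lemmas 3 and 4 give the remaining equivalences. ∎

## 6. Beyond positive types

### Proof of Theorem D

Call a variable of $\sigma$ *flexible* if it is bound by a quantifier in negative position, and *rigid* otherwise. Take fresh variables $U^+,U^-$. Obtain $\sigma^\circ$ by erasing the negative quantifiers, and replacing each positive occurrence of a flexible variable by $U^+$ and each negative occurrence by $U^-$. Then $\sigma^\circ$ is proper and positive.

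Instantiating all negative quantifiers in the same way gives two facts, by induction on types.

- (D1) For every $d\in\mathcal S$, we have $|\sigma^\circ|_{\rho[U^+:=d,\,U^-:=d]}\subseteq|\sigma|_\rho$.
- (D2) Some η-expansion of $\mathsf I$ has type $\sigma^\circ[U^+/U^-]\to\sigma$. So every closed inhabitant of $\sigma^\circ$ is βη-equal to one of $\sigma$.

If $\sigma$ and $\sigma^\circ$ have the same closed βη-normal realizers in a sound separating semantics, then $\sigma$ is complete for it, by Theorem B and (D2).

For the converse, let $\mathcal S_\Omega$ consist of the βη-stable subsets of $\Lambda$ that contain all unsolvable terms. Unsolvability is preserved by application to an argument, so this is a semantics. It is sound by the usual induction, since its sets are closed under weak head expansion. The set of unsolvable terms and the term $\mathsf I$ witness separation.

**Claim.** If $\sigma$ is complete for $\mathcal S_\Omega$, then every closed term of type $\sigma$ is βη-equal to a term of type $\sigma^\circ$.

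The Claim finishes the proof. Indeed, suppose $\sigma$ is complete for all sound separating semantics. In any of them, a closed βη-normal realizer of $\sigma$ has type $\sigma^\circ$ by the Claim and Lemma 1, so it realizes $\sigma^\circ$. The reverse inclusion is (D1). The statement about inhabitants is the Claim together with (D2).

*Proof of the Claim.* Every closed term of type $\sigma$ is βη-equal to a *long* term, that is, the erasure of a Church-style η-long β-normal term of type $\sigma$.

Descend through a long term $M$ from its root, labelling goals and variables by the corresponding subformulas of $\sigma^\circ$. The actual Church-style types are the matching subformulas of $\sigma$, with rigid variables renamed and types substituted for flexible variables. Each position reached is therefore of one of three kinds.

- **(T)** The target of the goal is $U^+$. We stop there.
- **(R)** The target $X$ is rigid, and the subterm is $\lambda\vec x.\,yN_1\cdots N_r$, where $y$ has arity $r$ and target $X$.
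- **(A)** The target is rigid, and the subterm is $\lambda\vec x.\,yN_1\cdots N_r\vec Q$, where $y$ has arity $r$ and target $U^-$.

Here the length of $\vec x$ is the arity of the goal. In cases (R) and (A) we continue into $N_1,\dots,N_r$. The root is not of kind (T).

If only kind (R) occurs, then $M$ has type $\sigma^\circ$. Otherwise we construct a closed β-normal realizer $M'$ of $\sigma$ that is βη-equal to no long term. Its βη-normal form then contradicts completeness.

*Case 1: kind (A) occurs.* Recursively replace each (T) subterm by $\lambda\vec x.\delta$, and each (A) subterm by $\lambda\vec x.\lambda z.\,yN'_1\cdots N'_r\,\delta$ with $z$ fresh.

Up to β, the result $M'$ comes from a term of type $\sigma^\circ$ in the context
$$o:U^+,\qquad o':\forall Z.\,U^-\to Z,$$
by substituting $\delta$ for $o$ and $\lambda uz.u\delta$ for $o'$. Let $d$ consist of the unsolvable terms and the terms βη-equal to $\delta$. For $P\in d$, the term $\lambda z.P\delta$ is unsolvable, so it belongs to every member of $\mathcal S_\Omega$. By soundness and (D1), $M'$ realizes $\sigma$.

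Suppose $M'$ is βη-equal to a long term. Follow (R) positions down to a topmost (A) position. By Church–Rosser, the long term has the same heads along this path, and corresponding arguments are convertible. At the end we obtain $\lambda z.\,y\vec N'\delta=_{\beta\eta}y'\vec Q'$ for some variable $y'$. This is impossible, because $z$ does not occur in $y\vec N'\delta$.

*Case 2: kind (T) occurs and kind (A) does not.* The root is of kind (R). Let its head $y$ have arity $r$. Replace every (T) subterm by $\lambda\vec x.\,y\mathsf I\cdots\mathsf I$, with $r+1$ copies of $\mathsf I$.

Up to β, the result $M'$ comes from a term of type $\sigma^\circ$ in the context $o:\forall Z.\,Z\to U^+$, by substituting $\lambda u.u\mathsf I\cdots\mathsf I$ for $o$. Soundness and (D1) with $d=\Lambda$ show that $M'$ realizes $\sigma$.

An η-reduction cannot remove the arguments $\mathsf I$. Hence every β-normal term βη-equal to $M'$ applies $y$ somewhere to at least $r+1$ arguments. A long term cannot do so, since the type of $y$ ends in a rigid variable after $r$ arrows. ∎

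### Invariance needs a restriction on types

The invariance theorem of [P2, §5.2] states that closed realizers are invariant at *all* types, for adequate operators stable under union, application and substitution. The following example shows that this fails, so that implication in Theorem B(2) cannot be extended to all types either.

Let $\succ$ be one-step weak head reduction, extended by
$$\Omega P\vec Q\succ\mathsf{tt}\,\vec Q\quad(P\text{ an abstraction}),\qquad \Omega P\vec Q\succ\mathsf{ff}\,\vec Q\quad(P\text{ an application}).$$
Put $\mathfrak C(s)=\{P\in\Lambda:P\succ^*Q\text{ for some }Q\in s\}$. The relation $\succ$ is preserved by substitution and by application to an argument. So $\mathfrak C$ is an adequate, sound F-closure operator with all three stability properties.

It is also separating, with $s=\mathfrak C(\{x\})$ and $a=y$ for distinct variables $x,y$. Indeed, a terminating weak head reduction never meets a term $\Omega\vec Q$.

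Let $\mathit{Id}=\forall X.\,X\to X$, let $\mathit{Bool}=\forall X.\,X\to X\to X$, and let $M=\lambda i.\,i\delta\delta i$. Any $P\in|\mathit{Id}|$ satisfies $P\delta\succ^*\delta$ and so is not a variable. Hence $MP\succ^*\Omega P$, which steps to $\mathsf{tt}$ or $\mathsf{ff}$. Thus the closed βη-normal term $M$ realizes $\mathit{Id}\to\mathit{Bool}$.

The terms $\mathsf I$ and $\mathsf{II}$ are related at $\mathit{Id}$. The relation $\mathcal R=\mathfrak C(\{x\})^2\cup\mathfrak C(\{y\})^2$ is allowed both in §4 and in [P2]. Invariance of $M$ would give
$$\big(M\mathsf Ixy,\ M(\mathsf{II})xy\big)\in\mathcal R.$$
But $x$ is the only variable reachable by $\succ$ from the first term, and $y$ is the only one reachable from the second. So $M$ is not invariant.

This example does not decide invariance at all types for the particular β-stable and βη-stable semantics.

## References

- [B] H. Barendregt, *The Lambda Calculus: Its Syntax and Semantics*, North-Holland, 1984.
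- [Ba] P. Barenbaum, *Verifiers and generators: epistemic semantics for intuitionistic logic*, arXiv:2605.16157, 2026.
- [DJ] G. Dowek and Y. Jiang, *Eigenvariables, bracketing and the decidability of positive minimal predicate logic*, Theoret. Comput. Sci. 360 (2006); arXiv:2305.08416.
- [DP] K. Došen and Z. Petrić, *The maximality of the typed lambda calculus and of cartesian closed categories*, arXiv:math/9911073.
- [FN1] S. Farkh and K. Nour, *Un résultat de complétude pour les types ∀⁺ du système F*, C. R. Acad. Sci. Paris 326 (1998); arXiv:0905.0592.
- [FN2] S. Farkh and K. Nour, *Les types de données syntaxiques du système F*, arXiv:0905.0754.
- [Ga] J. Gallier, *On Girard's "candidats de réductibilité"*, in *Logic and Computer Science* (P. Odifreddi, ed.), Academic Press.
- [H] J. R. Hindley, *The completeness theorem for typing λ-terms*, Theoret. Comput. Sci. 22 (1983).
- [P1] P. Pistone, *On dinaturality, typability and βη-stable models*, FSCD 2017, LIPIcs, article 29.
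- [P2] P. Pistone, *On completeness and parametricity in the realizability semantics of System F*, Log. Methods Comput. Sci. 15(4:6) (2019); arXiv:1802.05143.
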